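\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbf{R}}
\newcommand{\tU}{\widetilde U}
\newcommand{\tO}{\widetilde\Omega}

\title[Finite Time Blowup]{Finite time blowup for 3D models of the axi-symmetric Navier-Stokes equations with weak convection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the 3D models of Hou, Jin and Liu, in which the convection terms of the axi-symmetric Navier-Stokes equations are multiplied by a parameter $\epsilon$. Hou, Liu and Wang proved that the viscous models are globally regular for $\epsilon\in(\frac{20}{19},2)$. We prove that weak convection allows singularities. For every $n$ and every sufficiently small $\epsilon\geq0$, the model with full viscosity has a solution of bounded energy in the whole space whose velocity blows up in finite time. The data are $C^n$ and compactly supported, and the external force is arbitrarily small in $C^n$. The inviscid models need no force. The singularity is asymptotically self-similar, with a rate arbitrarily close to the fastest one permitted by the energy.
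\end{abstract}
\maketitle

\section{Introduction and Main Result}
The velocity $\mathbf u$ and the pressure $p$ of an incompressible fluid in $\R^3$ satisfy
\begin{equation}\label{ns}
\mathbf u_t+\mathbf u\cdot\nabla\mathbf u=-\nabla p+\nu\Delta\mathbf u+\mathbf f,\qquad\nabla\cdot\mathbf u=0,
\end{equation}
where $\mathbf f$ is an external force. These are the Navier-Stokes equations if $\nu>0$ and the Euler equations if $\nu=0$. Suppose that a solution concentrates self-similarly at the length scale $(T-t)^{c_l}$. Its velocity then has size $(T-t)^{c_l-1}$. The concentrating part has energy $(T-t)^{5c_l-2}$ and Reynolds number $(T-t)^{2c_l-1}$. Such a singularity respects the energy bound and overcomes the viscosity when
\begin{equation}\label{window}
\tfrac25\leq c_l<\tfrac12 .
\end{equation}
Since this range is not empty, a proof of regularity has to use more than the energy. For axi-symmetric flows, where the Navier-Stokes regularity problem is open, Hou and Lei \cite{HouLei} proposed that the additional structure is a stabilizing effect of convection.

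To test this proposal, Hou, Jin and Liu \cite{HJL} introduced the following models, which we write with forces $f$ and $g$:
\begin{subequations}\label{model}
\begin{align}
u_{1,t}+u^ru_{1,r}+u^zu_{1,z}&=\nu\Delta u_1+2u_1\phi_{1,z}+f,\\
\omega_{1,t}+u^r\omega_{1,r}+u^z\omega_{1,z}&=\nu\Delta\omega_1+(u_1^2)_z+g,\\
-\Delta\phi_1=\omega_1,\qquad u^r&=-\epsilon r\phi_{1,z},\qquad u^z=\epsilon(2\phi_1+r\phi_{1,r}).
\end{align}
\end{subequations}
From here on $\Delta=\partial_r^2+\frac3r\partial_r+\partial_z^2$. We regard functions of $(r,z)$ as functions of $x=(y,z)\in\R^4\times\R$ with $r=|y|$, so that $\Delta$ is the Laplacian of $\R^5$. All functions below have this symmetry. For $\epsilon=1$, \eqref{model} is the axi-symmetric form of \eqref{ns}, with angular velocity $u^\theta=ru_1$. For $\epsilon=0$ it is the model of \cite{HouLei}. For all $\epsilon\in[0,2)$ the models have the scaling of \eqref{ns}, and they satisfy the energy identity
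\begin{equation}\label{energy}
\frac12\frac{d\mathcal E}{dt}+\nu\int\omega_1^2+\frac{|\nabla u_1|^2}{2-\epsilon}\,dx=\int\phi_1g+\frac{u_1f}{2-\epsilon}\,dx,\qquad
\mathcal E=\int|\nabla\phi_1|^2+\frac{u_1^2}{2-\epsilon}\,dx .
\end{equation}

Hou, Liu and Wang \cite{HLW} proved global regularity of the unforced viscous models for $\epsilon\in(\frac{20}{19},2)$. To conclude that convection is responsible for this regularity, one also has to show that it fails when the convection is weak. This is our main result.

\begin{thm}\label{main}
Let $n\geq4$ be an integer and let $0<\eta<\frac14$. There is $\epsilon_0>0$ such that the following holds for every $\epsilon\in[0,\epsilon_0]$ and every $\nu\geq0$. There exist $T>0$, an exponent $\alpha$ with $|\alpha-\frac52|<\eta$, and a solution $u_1,\omega_1\in C([0,T);H^n(\R^5))$ of \eqref{model} with these properties.
\begin{enumerate}
\item[(i)] The initial data are $C^n$ and compactly supported. The forces $f,g$ are compactly supported and have norm less than $\eta$ in $C^n(\R^5\times[0,T])$. If $\nu=0$, then $f=g=0$.
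\item[(ii)] The energy $\mathcal E$ is bounded on $[0,T)$, and for some $c>0$
\[\|u^\theta(t)\|_{L^\infty}\geq c\,(T-t)^{\frac1\alpha-1}.\]
\item[(iii)] Let $\ell(t)=(\alpha(T-t))^{1/\alpha}$. There is a point $x_0(t)$ on the axis, converging as $t\to T$, such that uniformly in $x$
\[\ell^{\alpha}u_1(x_0+\ell x,t)\to U_*(x),\qquad\ell^{\alpha+1}\omega_1(x_0+\ell x,t)\to\Omega_*(x).\]
Here $(U_*,\Omega_*)$ is a nonzero $C^n$ self-similar profile of the inviscid model.
\end{enumerate}
\end{thm}

Thus $c_l=1/\alpha$ is as close as we like to the left end of \eqref{window}, and the velocity grows almost like $(T-t)^{-3/5}$. For the Hou-Lei model every $n$ is allowed. Forces as in (i) do not affect the argument of \cite{HLW}. They add $\int\|r^{2/\epsilon}f\|_{L^\infty}dt$ to its maximum principle and lower order terms to its integral estimates. So, within one family with the same scaling, dissipation and energy structure, the strength of convection decides whether singularities can form.

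The theorem has three limitations. The force is not zero when $\nu>0$. The data and the force have any prescribed finite smoothness, but they are not $C^\infty$. The number $\epsilon_0$ depends on $n$ and $\eta$, and is not explicit.

The singularity is a thin disc of swirl that travels along the axis inside a cone of small aperture $\delta$, shrinking as it approaches the vertex. The strain in front of the disc amplifies a very weak background swirl, and the strain behind it damps the swirl again. The disc leaves little energy behind, which is why $\alpha$ is close to $\frac52$. In the proof, the value $\alpha=\frac52+O(\delta)$ and the flatness of the disc both come from one virial identity, \eqref{virial}. The profile is then obtained from a fixed point theorem, and no spectral information about it is needed. The disc creates a strain of size $\delta^{-1}$ at the vertex, so the profile vanishes there to an order comparable to $\delta^{-1}$. The force only cancels the viscous terms in a tiny ball around the vertex, and the high order of vanishing makes it $C^n$.

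In Section \ref{derivation} we derive the rescaled equations and review related work. In Section \ref{profiles} we construct the profiles, and in Section \ref{mainproof} we prove Theorem \ref{main}.

\section{Derivation of the rescaled models and review of the literature}\label{derivation}
For an axi-symmetric solution of \eqref{ns}, let $u^\theta,\omega^\theta,\phi^\theta$ be the angular components of the velocity, the vorticity and the vector stream function. Hou and Li \cite{HouLi} showed that
\[u_1=u^\theta/r,\qquad\omega_1=\omega^\theta/r,\qquad\phi_1=\phi^\theta/r\]
satisfy \eqref{model} with $\epsilon=1$. The pair $(f,g)$ corresponds to the body force $rf\,\mathbf e_\theta+(\int_r^\infty r'g\,dr')\,\mathbf e_z$. The models are obtained by inserting the factor $\epsilon$ in $u^r$ and $u^z$.

Let $\ell$ be as in Theorem \ref{main} and let $\tau=-\log\ell$, so that $d\tau/dt=\ell^{-\alpha}$. We set
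\begin{equation}\label{rescale}
(U,\Omega,\Psi)(x,\tau)=(\ell^\alpha u_1,\ \ell^{\alpha+1}\omega_1,\ \ell^{\alpha-1}\phi_1)(x_0+\ell x,t),\qquad
\frac{dx_0}{dt}=2\epsilon\ell^{1-\alpha}\Psi(0,\tau)\,\mathbf e_z .
\end{equation}
Without forces, \eqref{model} becomes
\begin{subequations}\label{resc}
\begin{align}
U_\tau+(x+\epsilon B[\Psi])\cdot\nabla U+\alpha U&=2\Psi_zU+\tilde\nu\Delta U,\\
\Omega_\tau+(x+\epsilon B[\Psi])\cdot\nabla\Omega+(\alpha+1)\Omega&=(U^2)_z+\tilde\nu\Delta\Omega,
\end{align}
\end{subequations}
where $\tilde\nu=\nu\ell^{\alpha-2}$ and
\[\Psi=G\Omega,\qquad B[\Psi]=\big(-\Psi_z\,y,\ 2\Psi-2\Psi(0)+y\cdot\nabla_y\Psi\big).\]
Here $G=(-\Delta)^{-1}$. Its kernel, also written $G(x)$, is a positive multiple of $|x|^{-3}$. A \emph{profile} is a steady solution of \eqref{resc} with $\tilde\nu=0$.

We write $x=e^\zeta\sigma$ and identify $\R^5\setminus\{0\}$ with the cylinder $\mathcal Z=\R\times S^4$. The angle between $\sigma$ and $\mathbf e_z$ is $\vartheta$. We use the vector fields
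\[R=y\cdot\nabla_y,\qquad Z=z\partial_z,\qquad D=R+Z=\partial_\zeta .\]
For $k\in\mathbf N+\frac12$, let $\|\cdot\|_{k,\zeta}$ be the H\"older norm $C^k$ on the slab $[\zeta-1,\zeta]\times S^4$. We write $v=O_k(A(|x|))$ if $\|v\|_{k,\zeta}\leq CA(e^\zeta)$.

We now recall what is known about \eqref{model}. For $\epsilon=0$, numerical evidence of blowup is given in \cite{HouLei}. Blowup was proved in \cite{HSW,HLLWZ} for the inviscid model, and in \cite{HSW} for a model with partial viscosity, on domains with boundary under suitable boundary conditions, mainly of Robin type. The computations of \cite{HJL} show a stable self-similar singularity traveling along the axis for the inviscid models with small $\epsilon$. Theorem \ref{main} proves that self-similar singularities on the axis exist, but we do not claim that our profiles are the stable ones seen there. For the 1D restriction of \eqref{model} to the axis, blowup with weak convection was proved in \cite{HouWang,HQW}. We know of no earlier blowup theorem in the literature for the 3D models with full viscosity.

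For the Euler equations, singularities were constructed by Elgindi \cite{Elgindi} with H\"older continuous vorticity, and by Chen and Hou \cite{ChenHou} with smooth data and a boundary. Recent preprints obtain blowup from smooth data in $\R^3$ by multi-scale cascades \cite{OAIE}, also for axi-symmetric flows away from the axis \cite{SWZ}. Blowup with a force is proved in \cite{CMZ} for hypodissipative equations, and in the preprint \cite{OAINS} for the Navier-Stokes equations with a smooth force. Only the leading part of the latter solution is axi-symmetric. For the axi-symmetric Navier-Stokes equations with large swirl, the known regularity results are conditional; see \cite{LeiZhang,Wei,CIV}. Tao \cite{Tao} proved blowup for a different, averaged, model with an energy identity.

Section \ref{mainproof} uses several known ideas. The scheme of finite codimensional stability, with viscosity as a decaying perturbation, comes from the work on compressible implosion \cite{MRRS,BCG}; see also \cite{EP}. Shao, Wei, Zhang and Zhang \cite{SWZZ} combined Schauder's theorem with such a stability argument for Euler flows without swirl. A force that switches off the dissipation on scales that are not yet active is used by Palasek \cite{Palasek} in a shell model.

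\section{Construction of the self-similar profiles}\label{profiles}
\begin{thm}\label{profile}
Let $k\in\mathbf N+\frac12$, $k>4$, and $0<\eta<\frac14$. For all sufficiently small $\epsilon\geq0$ there is a profile $(U_*,\Omega_*,\Psi_*)$ with $U_*\neq0$, $|\alpha-\frac52|<\eta$ and $\kappa:=2\Psi_{*,z}(0)-\alpha\geq k+2$, such that
\begin{equation}\label{pbounds}
U_*=O_k\big(\min(|x|^{\kappa-\frac18},|x|^{-\alpha+\frac18})\big),\qquad
\Omega_*=O_{k-1}\big(\min(|x|^{\kappa+1},|x|^{-\alpha-\frac78})\big).
\end{equation}
The number $\kappa$ and the implied constants are bounded uniformly in $\epsilon$.
\end{thm}

\subsection{A priori estimates without convection}
For $\epsilon=0$, put $\mu=4U^2$ and $4\Omega=N_z$. The profile equations then follow from
\begin{equation}\label{zero}
(D+2\alpha)\mu=S\mu,\qquad(D+\alpha)N=\mu,\qquad S=H_{zz},\qquad H=GN,
\end{equation}
where $S=4\Psi_z$. We embed \eqref{zero} in a homotopy.

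Let $\delta>0$ be small and let $\Sigma=\{\sigma\in S^4:\vartheta\leq\delta\}$, so that $|\Sigma|\approx\delta^4$. Fix a smooth function $j(\zeta)$ equal to $\zeta$ for $\zeta\leq-1$ and to $0$ for $\zeta\geq0$. Let $\mathcal F$ be the Banach space of functions
\[F=s\,j(\zeta)+w(\zeta,\sigma),\qquad s\in\R,\quad w\in C([-\infty,\infty]\times S^4),\]
with norm $|s|+\|w\|_{L^\infty}$. We consider triples $(\alpha,F,p)$, where $p(\sigma)\geq0$ is supported in $\Sigma$. We assume that $w$ and $p$ have two bounded derivatives, but no estimate in this subsection depends on the size of these derivatives. Define
\[\mu=p^2e^{F-2\alpha\zeta},\qquad m(\sigma)=\int e^{\alpha\zeta}\mu\,d\zeta,\qquad
\rho=\frac{e^{F-\alpha\zeta}}{\int e^{F-\alpha\zeta}d\zeta},\qquad I=\int_{|\zeta|\leq\delta}\zeta\mu\,dx .\]
Thus $\mu=m\rho e^{-\alpha\zeta}$. We call $m(\sigma)$ the mass of the ray through $\sigma$. The triple is \emph{admissible} if
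\begin{subequations}\label{adm}
\begin{gather}
|\alpha-\tfrac52|\leq\tfrac14,\qquad\delta^{-1/2}\leq s\leq\delta^{-6},\qquad\|w\|_{L^\infty}\leq\delta^{-6},\label{A1}\\
m\leq2\delta^{-5},\label{A2}\\
\rho\leq e^{-c_0\delta^{-4}}\min(e^{10\zeta},e^{-2\zeta})\quad\text{for }|\zeta|\geq\delta,\ \sigma\in\Sigma.\label{A3}
\end{gather}
\end{subequations}
The absolute constant $c_0>0$ is fixed in Lemma \ref{improve}. In this subsection all other constants are independent of $\delta$ and $c_0$, provided that $\delta$ is small in terms of $c_0$. A quantity is \emph{negligible} if it is $O(\delta^{-C}e^{-c_0\delta^{-4}})$. We will also use the lower bound
\begin{equation}\label{lower}
\int m\,d\sigma\geq\tfrac14\delta^{-5}|\Sigma| .
\end{equation}

For an admissible triple, let $N$ and $M$ be the solutions of $(D+\alpha)N=\mu$ and $DM=N$ that vanish at the origin. Let $H=GN$, $S=H_{zz}$, and
\[F_1=S(0)\zeta+\int_{-\infty}^\zeta(S-S(0))\,d\zeta',\]
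where $S(0)$ is the value at $x=0$. Fix also a smooth function $F_0(\zeta)$, nondecreasing for $\zeta<0$ and nonincreasing for $\zeta>0$, with $|F_0'|\leq4\delta^{-5}$ and
\[F_0=-\delta^{-6}\zeta^2\ \ (|\zeta|\leq\delta),\qquad F_0'=\delta^{-1}\ \ (\zeta\leq-2\delta),\qquad F_0'=0\ \ (\zeta\geq2\delta).\]
For $\lambda\in[0,1]$, a \emph{$\lambda$-solution} is an admissible triple with
\[F=\lambda F_1+(1-\lambda)F_0 .\]
A $1$-solution solves \eqref{zero}. Put $\zeta_0=-\log4$.

\begin{lem}\label{represent}
Admissible triples have the following properties.
\begin{enumerate}
\item[(a)] There is a function $A(\sigma)$ such that for $\sigma\in\Sigma$ and $\zeta\geq\zeta_0$,
\begin{align}
|x|^2S&=(Z-R)G\mu+(1-\alpha)G\mu+O(\delta^{-3}),\label{Srep}\\
F_1&=A(\sigma)+|x|^{-2}G\mu+O(\delta^{-3}).\label{Frep}
\end{align}
\item[(b)] We have $|S(0)|\leq C\delta^{-1}$, $|F_1-S(0)j|\leq C\delta^{-4}$ and $0\leq M\sin^2\vartheta\leq C\delta^{-3}$. If \eqref{lower} holds, then $S(0)\geq c\delta^{-1}$, and for $\sigma\in\Sigma$ and $\zeta\leq\zeta_0$,
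\begin{equation}\label{inner}
F_1(\zeta,\sigma)\leq F_1(\zeta_0,\sigma)+c\delta^{-1}(\zeta-\zeta_0)+1.
\end{equation}
\item[(c)] For fixed $\delta$, the functions $F_1+M\sin^2\vartheta$ form a precompact subset of $\mathcal F$.
\end{enumerate}
\end{lem}

\begin{proof}
On our functions $z^2\partial_z^2=Z^2-Z$ and $r^2\Delta_y=R^2+2R$. Hence $-\Delta H=N$ implies
\begin{equation}\label{id1}
|x|^2H_{zz}=-r^2N+(Z-R)DH-(Z+2R)H,
\end{equation}
or equivalently
\begin{equation}\label{id2}
H_{zz}+N\sin^2\vartheta=D\big(|x|^{-2}(Z-R+1)H\big)+|x|^{-2}(2-5R)H .
\end{equation}
By \eqref{adm}, $0\leq N\leq2\delta^{-5}|x|^{-\alpha}$, and $|x|^{-7}N$ is negligible for $\zeta\leq-\delta$. This gives the bound on $M\sin^2\vartheta$. For $i=0,1$ we have
\[\int_0^\infty\frac{\varrho^{4-\alpha}\,d\varrho}{|x-\varrho\sigma'|^{3+i}}\leq\frac{C|x|^{2-\alpha-i}}{|\sigma-\sigma'|^{2+i}} .\]
Integrating over $\sigma'\in\Sigma$, we get
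\begin{equation}\label{Hbound}
|H|\leq C\delta^{-3}|x|^{2-\alpha},\qquad|\nabla H|\leq C\delta^{-4}|x|^{1-\alpha}.
\end{equation}
In particular $|RH|\leq C\delta^{-3}|x|^{2-\alpha}$ for $\sigma\in\Sigma$. By scaling,
\[DH=G(D+2)N=G\mu+(2-\alpha)H,\]
so $ZH=G\mu+O(\delta^{-3})$ in the region considered in (a). Now \eqref{Srep} follows from \eqref{id1}, and \eqref{Frep} follows by integrating \eqref{id2} in $\zeta$.

Next let $|x|\leq\frac14$. Split $N=N^{\rm in}+N^{\rm out}$ at the sphere $|x'|=\frac12$, and split $H$ and $S$ accordingly. Then $|S^{\rm out}|+|\nabla S^{\rm out}|\leq C\delta^{-1}$. The kernel $G_{zz}$ is a positive multiple of $(5z^2-|x|^2)|x|^{-7}$. If $x$ lies in the cone over $\Sigma$ and $x'\in\operatorname{supp}N^{\rm out}$, then $x'-x$ makes an angle $O(\delta)$ with the axis, so this kernel is positive. Also $N\geq\frac12m|x'|^{-\alpha}$ for $|x'|\geq2$. Thus \eqref{lower} implies $S^{\rm out}(x)\geq c\delta^{-1}$ for such $x$, including $x=0$.

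The second order Taylor polynomial $H_2$ of $H^{\rm in}$ at the origin is harmonic. Expanding the kernel for $|x'|\geq2|x|$ shows that $|x|^{i-3}\nabla^i(H^{\rm in}-H_2)$ is negligible for $i=0,1$. We apply \eqref{id2} to $H^{\rm in}-H_2$ and find that $|x|^{-1}\int_{-\infty}^\zeta(S^{\rm in}-S^{\rm in}(0))\,d\zeta'$ is negligible, as is $S^{\rm in}(0)$. This proves the bounds on $S(0)$ and \eqref{inner}. It also gives $|F_1-S(0)\zeta|\leq C\delta^{-1}|x|$ for $|x|\leq\frac14$. The bound on $F_1-S(0)j$ for $|x|\geq\frac14$ follows from \eqref{id2} and \eqref{Hbound}.

For (c), the last two facts show that $F_1+M\sin^2\vartheta-S(0)j$ converges as $\zeta\to\pm\infty$, uniformly in $\sigma$ and in the triple. Since $N$ is uniformly bounded, $\nabla H$ is uniformly H\"older continuous on compact sets. The integral of the right side of \eqref{id2} involves only $H$ and $\nabla H$. So the family is equicontinuous, and the Arzel\`a-Ascoli theorem applies.
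\end{proof}

The next lemma is the main step. It determines $\alpha$ and shows that $\mu$ concentrates near a flat disc.

\begin{lem}\label{improve}
There is an absolute constant $c_0\in(0,\frac12]$ such that the following holds for small $\delta$. If a $\lambda$-solution satisfies \eqref{lower} and
\begin{equation}\label{center}
(1-\lambda)(\alpha-\tfrac52)=\lambda I,
\end{equation}
then $|\alpha-\frac52|\leq C\delta$, the inequalities \eqref{A1} are strict, and \eqref{A3} holds with an extra factor $\frac12$ on the right.
\end{lem}

\begin{proof}
Let $\mu_1=\mu1_{|\zeta|\leq\delta}$. It is supported within distance $C\delta$ of $\mathbf e_z$, and $\int\mu_1dx\approx\delta^{-1}$. For $x'\in\operatorname{supp}\mu_1$ we have $|x-x'|\geq c|\sigma-\sigma'|$. Hence \eqref{A2} gives $G\mu_1\leq C\delta^{-4}$, while $G(\mu-\mu_1)$ is negligible. Set
\[E=\iint G(x-x')\mu_1(x)\mu_1(x'),\qquad E_z=\iint\frac{(z-z')^2}{|x-x'|^2}G(x-x')\mu_1(x)\mu_1(x').\]
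Then $E\approx\delta^{-5}$.

\emph{Step 1: a virial identity.} For a fixed function $\varphi(\zeta)\in C_c^\infty(-\frac12,\frac12)$, we claim that
\begin{equation}\label{virial}
\int\varphi\mu S\,dx=\varphi(0)(\tfrac52-\alpha)E-\tfrac32\varphi'(0)E_z+O(\delta^{-4}).
\end{equation}
Let $\xi=\varphi|x|^{-2}(-y,z)$. By \eqref{Srep}, the left side equals
\[\int\mu\,\xi\cdot\nabla G\mu\,dx+(1-\alpha)\varphi(0)E+O(\delta^{-4}).\]
Since $\nabla G(x)=-3x|x|^{-2}G(x)$ is odd,
\[\int\mu\,\xi\cdot\nabla G\mu\,dx=-\frac32\iint\frac{(\xi(x)-\xi(x'))\cdot(x-x')}{|x-x'|^2}\,G(x-x')\mu(x)\mu(x').\]
The quotient is bounded, and it vanishes unless one of the points lies in $\operatorname{supp}\xi$. So we may replace $\mu$ by $\mu_1$ with a negligible error. We have $\nabla\xi(\mathbf e_z)=-\varphi(0)\mathrm{Id}+\varphi'(0)\,\mathbf e_z\otimes\mathbf e_z$. On the support of $\mu_1$ the quotient therefore equals
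\[-\varphi(0)+\varphi'(0)\frac{(z-z')^2}{|x-x'|^2}+O(\delta).\]
This proves \eqref{virial}.

\emph{Step 2: the exponent and the second moment.} A $\lambda$-solution satisfies
\[(D+2\alpha)\mu=(\lambda S+(1-\lambda)F_0')\mu .\]
Integration by parts gives $\int\varphi(D+2\alpha)\mu\,dx=O(\delta^{-1})$. Take first $\varphi=1$ near $0$, and then $\varphi=\zeta$ near $0$. With $J=\int\zeta^2\mu_1dx$, we obtain
\begin{align}
\lambda(\tfrac52-\alpha)E-2(1-\lambda)\delta^{-6}I&=O(\delta^{-4}),\label{force}\\
\tfrac32\lambda E_z+2(1-\lambda)\delta^{-6}J&=O(\delta^{-4}).\label{moment}
\end{align}
Multiplying \eqref{force} by $\lambda$ and using \eqref{center}, we get
\[(\tfrac52-\alpha)\big(\lambda^2E+2(1-\lambda)^2\delta^{-6}\big)=O(\delta^{-4}).\]
Hence $\alpha=\frac52+O(\delta)$. Then \eqref{center} gives $\lambda I=O(\delta)$, and \eqref{force} gives $(1-\lambda)I=O(\delta^2)$. So $I=O(\delta)$.

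If $\lambda\leq\frac12$, then \eqref{moment} gives $J\leq C\delta^2$. If $\lambda\geq\frac12$, it gives $\iint(z-z')^2\mu_1\mu_1\leq C\delta^5E_z\leq C\delta$. Since $z=1+\zeta+O(\delta^2)$ on the support of $\mu_1$,
\[2J\int\mu_1\,dx-2I^2=\iint(\zeta-\zeta')^2\mu_1\mu_1\leq C\delta,\]
and again $J\leq C\delta^2$. In both cases
\begin{equation}\label{flat}
\int|\zeta|\mu_1\,dx\leq C\delta^{1/2}.
\end{equation}

\emph{Step 3: the potential.} Let $\Gamma(x)=\int G(x-\sigma')\mu_1(x')\,dx'$ be the potential of the radial projection of $\mu_1$ to the unit sphere. By \eqref{A2}, the rays with $|\sigma-\sigma'|\leq\delta^{11/10}$ contribute $O(\delta^{-39/10})$ to both $G\mu_1(x)$ and $\Gamma(x)$. On the other rays the gradient of the kernel is $O(\delta^{-44/10})$. Using \eqref{flat}, we conclude that
\[G\mu=\Gamma+O(\delta^{-39/10}).\]
The same splitting gives $\Gamma(e^\zeta\sigma)=\Gamma(\sigma)+O(\delta^{-39/10})$ for $|\zeta|\leq\delta^2$.

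Now let $\sigma,\sigma'\in\Sigma$, so that $d=|\sigma-\sigma'|\leq2\delta$. For $|\zeta|\geq\delta$ and $\zeta\geq\zeta_0$,
\[|x|^{4/3}|x-\sigma'|^2=|x|^{4/3}\big((|x|-1)^2+|x|d^2\big)\geq\tfrac65d^2 .\]
Indeed, the middle term is at least $(1-o(1))(\delta^2+d^2)$ if $|\zeta|\leq\sqrt\delta$, and at least $c\delta$ otherwise. Hence $|x|^{-2}\Gamma(x)\leq(\frac56)^{3/2}\Gamma(\sigma)$. Moreover $\Gamma(\sigma)\geq c\delta^{-4}$. By \eqref{Frep}, there is an absolute constant $c_1\in(0,1]$ such that for $\sigma\in\Sigma$
\[F_1(\zeta,\sigma)-F_1(0,\sigma)\ \begin{cases}\geq-C\delta^{-39/10},&|\zeta|\leq\delta^2,\\ \leq-c_1\delta^{-4},&|\zeta|\geq\delta,\ \zeta\geq\zeta_0.\end{cases}\]
These bounds and \eqref{inner} also hold for $F_0$, and therefore for $F$. It follows that
\[\rho\leq C\delta^{-2}\exp(C\delta^{-39/10}-c_1\delta^{-4})\min(e^{10\zeta},e^{-2\zeta})\qquad\text{for }|\zeta|\geq\delta .\]
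We take $c_0=c_1/2$. The strict inequalities for $s$ and $w$ follow from Lemma \ref{represent}(b).
\end{proof}

It remains to choose $p$ so that \eqref{A2} and \eqref{lower} hold. For a $\lambda$-solution put $V=F+\lambda M\sin^2\vartheta$. To each $\sigma\in\Sigma$ we attach the \emph{ray datum}
\[v(\sigma)=(\alpha,a,V(\cdot,\sigma)),\qquad a=\lambda\sin^2\vartheta,\]
which lies in the Banach space $\R^2\times(\R j\oplus C[-\infty,\infty])$. By Lemma \ref{represent}(c), the closure $\mathcal V$ of the set of all ray data is compact, and the maps $\sigma\mapsto v(\sigma)$ are equicontinuous. For $v\in\mathcal V$ and $P\geq0$, consider
\begin{equation}\label{ray}
M''+\alpha M'=P^2e^{V-2\alpha\zeta-aM},\qquad M(-\infty)=M'(-\infty)=0 .
\end{equation}
This is a Volterra equation whose nonlinearity is bounded and Lipschitz on $M\geq0$. It has a unique solution, and the mass
\[\mathfrak m(P,v)=\int P^2e^{V-\alpha\zeta-aM}d\zeta\]
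is continuous in $(P,v)$. For a $\lambda$-solution we have $m(\sigma)=\mathfrak m(p(\sigma),v(\sigma))$.

The function $\mathfrak m$ need not be monotone in $P$, so we cannot expect to solve $\mathfrak m=\delta^{-5}$ continuously in $v$. Since \eqref{lower} is only an average, we can instead alternate between several values of $P$ on thin angular intervals.

\begin{lem}\label{select}
There is a continuous map $\mathcal P:[0,1]\times\R\times\mathcal F\to C^k(S^4)$ with bounded range, whose values are nonnegative and supported in $\Sigma$, with the following property. If $(\lambda,\alpha,V)$ comes from a $\lambda$-solution and $\tilde p=\mathcal P(\lambda,\alpha,V)$, then $\tilde m(\sigma)=\mathfrak m(\tilde p(\sigma),v(\sigma))$ satisfies $\tilde m\leq\frac32\delta^{-5}$ and \eqref{lower}.
\end{lem}

\begin{proof}
We first show that $\mathfrak m(\cdot,v)$ exceeds $\delta^{-5}$ for every $v\in\mathcal V$. Choose $P$ with $P^2\int e^{V-\alpha\zeta}d\zeta=\exp(c_0\delta^{-4}/2)$. From \eqref{A3} and $|V-F|\leq C\delta^{-3}$ we get $P^2e^{V-\alpha\zeta}\leq e^{10\zeta}$ for $\zeta\leq-\delta$. Suppose that $\mathfrak m(P,v)\leq\delta^{-5}$. Then the solution of \eqref{ray} has $M'\leq\delta^{-5}e^{-\alpha\zeta}$ everywhere and $M'\leq e^{7\zeta}$ for $\zeta\leq-\delta$, so $aM\leq C\delta^{-3}$. It follows that $\mathfrak m(P,v)\geq\exp(c_0\delta^{-4}/2-C\delta^{-3})>\delta^{-5}$, a contradiction.

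Let $P_v$ be the least $P$ with $\mathfrak m(P,v)=\delta^{-5}$. There is $r_v>0$ such that for all $v'\in\mathcal V$ within distance $2r_v$ of $v$,
\[\mathfrak m(P,v')\leq\tfrac32\delta^{-5}\quad(0\leq P\leq P_v),\qquad\mathfrak m(P_v,v')\geq\tfrac12\delta^{-5}.\]
Cover $\mathcal V$ by finitely many open balls with centers $v_i$ and radii $r_{v_i}$. Choose continuous functions $\chi_i\geq0$ on the ambient Banach space, vanishing outside these balls, with $\sum\chi_i\leq1$ and with equality on $\mathcal V$. Divide $0\leq\vartheta\leq\delta$ into finitely many cells, on each of which the ray datum of every $\lambda$-solution varies by less than $\min r_{v_i}$.

Given $(\lambda,\alpha,V)$, let $v$ be the ray datum at the left end of a cell. In this cell place consecutive intervals $(\vartheta_i^-,\vartheta_i^+)$ of relative lengths $\chi_i(v)$. On the $i$-th interval set
\[\tilde p=P_{v_i}\,\psi\Big(\frac{\vartheta-\vartheta_i^-}{d}\Big)\psi\Big(\frac{\vartheta_i^+-\vartheta}{d}\Big),\]
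and set $\tilde p=0$ outside all the intervals. Here $\psi$ is smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. This defines a continuous map with bounded range. For data coming from a $\lambda$-solution, $\tilde m\leq\frac32\delta^{-5}$ everywhere, and $\tilde m\geq\frac12\delta^{-5}$ on $\Sigma$ except within distance $d$ of the endpoints. The number of endpoints is fixed. So for small $d$ the exceptional set has measure less than $\frac12|\Sigma|$.
\end{proof}

\subsection{The fixed point argument}
We now fix a small $\delta$, and allow constants to depend on $\delta$ and $k$. To include convection, we add as a fourth unknown a vector field $b$ on $\mathcal Z$, invariant under orthogonal transformations of $y$, with $\|b\|_{C^k(\mathcal Z)}\leq\eta_0$. Here $\eta_0$ is small. Let $Y(\zeta,\sigma)$ be the flow of $\partial_\zeta+b$ at time $\zeta$, starting from the point $\sigma$ of the unit sphere. It is a diffeomorphism of $\mathcal Z$.

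Given $q=(\alpha,F,p,b)$ with an admissible triple, define $U$, $\Omega$ and $\Psi=G\Omega$ by
\begin{equation}\label{UO}
U\circ Y=\tfrac12\,p\,e^{F/2-\alpha\zeta},\qquad
\Omega\circ Y=\int_{-\infty}^\zeta e^{-(\alpha+1)(\zeta-\zeta')}\,(U^2)_z\circ Y\,d\zeta'.
\end{equation}
Put $S=4\Psi_z$ and
\[F_1=S(0)j+w_1,\qquad w_1=\int_{-\infty}^\zeta\big(S\circ Y-S(0)j'\big)\,d\zeta'.\]
For $b=0$ these agree with the earlier $S$ and $F_1$. With $I$ and $M$ computed from the triple as before, define $\mathcal T_{\lambda,\epsilon}(q)=(\hat\alpha,\hat F,\hat p,\hat b)$ by
\begin{align*}
\hat\alpha&=\tfrac52+\lambda(\alpha-\tfrac52+I),&\hat F&=\lambda F_1+(1-\lambda)F_0,\\
\hat p&=\mathcal P(\lambda,\hat\alpha,\hat F+\lambda M\sin^2\vartheta),&\hat b&=\lambda\epsilon B[\Psi].
\end{align*}
This map gains no derivatives. However, its top order part only transports information outward, and this gives an invariant bound.

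\begin{lem}\label{high}
If $\eta_0$ is small, there are an equivalent norm $\|\cdot\|_*$ on $C^k(\mathcal Z)$ and a constant $C$ such that
\[\|w_1\|_*\leq\tfrac12\|w\|_*+C,\qquad
|S(0)|+\|e^{|\zeta|/2}\partial_\zeta w_1\|_{L^\infty}+\|B[\Psi]\|_{C^k(\mathcal Z)}\leq C(1+\|w\|_*)\]
for all $q$ as above with $p$ in the uniformly closed convex hull of the range of $\mathcal P$.
\end{lem}

\begin{proof}
We have $|\log|Y|-\zeta|\leq\eta_0|\zeta|$. On the slab at $\zeta$, composition with $Y$ or its inverse changes norms of order at most $k$ by a factor at most $Ce^{C\eta_0|\zeta|}$. For small $\eta_0$, such factors are absorbed by the slack in the exponents below.

Let $\mathcal N(\zeta)=\sup_{\zeta'\leq\zeta}\|w\|_{k,\zeta'}$. Since $\|w\|_{L^\infty}\leq C$, the interpolation inequalities give $\|e^w\|_{k,\zeta}\leq C(1+\mathcal N(\zeta))$. By \eqref{A1} and \eqref{UO},
\begin{align*}
\|(U^2)_z\circ Y\|_{k-1,\zeta}&\leq C\min(e^{12\zeta},e^{-5\zeta})(1+\mathcal N(\zeta)),\\
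\|\Omega\circ Y\|_{k-1,\zeta}&\leq C\min(e^{12\zeta},e^{-13\zeta/4})(1+\mathcal N(\zeta)).
\end{align*}
In the same way $|\Omega|\leq CL\min(|x|^{10},|x|^{-3})$, where $L=1+\|w\|_{C^1}$. Hence $|\Psi|\leq CL|x|^{-1}$. Also $|\Psi-\Psi_2|\leq CL|x|^3$, where $\Psi_2$ is a harmonic polynomial of degree at most two with coefficients $O(L)$.

Let $0<h<1$. We apply the scaled interior Schauder estimate to $\Psi$ for $\zeta\geq0$, and to $\Psi-\Psi_2$ for $\zeta\leq0$. We use balls of radius $che^{-C\eta_0|\zeta|}|x|$, which stay in the image under $Y$ of the $h$-neighborhood of the slab. In this estimate the constant in front of the top order seminorm of $\Omega$ does not depend on the radius. Therefore
\[\|S\circ Y-S(0)j'\|_{k,\zeta}\leq e^{-|\zeta|/2}\big(C_1\mathcal N(\zeta+h)+C_hL\big),\]
with $C_1$ independent of $h$. These estimates give the second inequality of the lemma. Integration in $\zeta$ gives
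\[\|w_1\|_{k,\zeta}\leq C_1\int_{-\infty}^\zeta e^{-|\zeta'|/2}\mathcal N(\zeta'+h)\,d\zeta'+4C_hL .\]
Put $\Xi(\zeta)=\exp(8C_1\int_{-\infty}^\zeta e^{-|\zeta'|/2}d\zeta')$ and $\|w\|_*=\sup_\zeta\mathcal N(\zeta)/\Xi(\zeta)$. Choose $h$ so that $\Xi(\zeta+h)\leq2\Xi(\zeta)$. Then $\|w_1\|_*\leq\frac14\|w\|_*+4C_hL$. Finally $4C_hL\leq\frac14\|w\|_*+C$, by interpolation with $\|w\|_{L^\infty}\leq C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{profile}]
Let $\mathcal K$ be the set of all $q$ with $p$ as in Lemma \ref{high} and
\[\|w\|_*\leq K_0,\qquad|\alpha|+|s|+\|e^{|\zeta|/2}\partial_\zeta w\|_{L^\infty}\leq K_1,\qquad\|b\|_{C^k}\leq\eta_0 .\]
We use uniform convergence for $w$ and $p$, and locally uniform convergence for $b$. Then $\mathcal K$ is compact and convex. Let $\mathcal D\subset\mathcal K$ be the closed subset where \eqref{adm} holds. Choose $K_0$ large, then $K_1$ large, and then $\epsilon$ small. By Lemma \ref{high}, $\mathcal T_{\lambda,\epsilon}$ maps $\mathcal D$ into $\mathcal K$. It is continuous in $(\lambda,\epsilon,q)$. Indeed, convergence in $\mathcal K$ implies local $C^2$ convergence of $w$, $p$ and $Y$, and the bounds above dominate all the integrals.

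Let $q\in\mathcal D$ be a fixed point of $\mathcal T_{\lambda,0}$. Then $b=0$, and $q$ gives a $\lambda$-solution that satisfies \eqref{center}. By Lemma \ref{select}, it satisfies $m\leq\frac32\delta^{-5}$ and \eqref{lower}. Lemma \ref{improve} then shows that all of \eqref{adm} holds with room to spare. Since $s-\alpha>10$ and $\alpha>2$, the supremum of the ratio of the two sides of \eqref{A3} is continuous near $q$. So $q$ lies in the interior of $\mathcal D$ relative to $\mathcal K$. By compactness, for small $\epsilon$ all fixed points of all the maps $\mathcal T_{\lambda,\epsilon}$ lie in this interior, and they have $p\neq0$ and $|\alpha-\frac52|<\eta$.

The map $\mathcal T_{0,\epsilon}$ has the constant value $q_0=(\frac52,F_0,\mathcal P(0,\frac52,F_0),0)$. This point satisfies \eqref{A1} and \eqref{A3}. It satisfies \eqref{A2} by Lemma \ref{select}, applied to the $0$-solution $(\frac52,F_0,0)$. So $q_0\in\mathcal D$, and being a fixed point it is an interior point.

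Choose a continuous function $\lambda:\mathcal K\to[0,1]$ that vanishes outside the interior of $\mathcal D$ and equals $1$ on the compact set of all these fixed points. The map $q\mapsto\mathcal T_{\lambda(q),\epsilon}(q)$, extended by $q_0$ outside $\mathcal D$, is continuous from $\mathcal K$ to $\mathcal K$. By the Schauder-Tychonoff theorem it has a fixed point $q$. Necessarily $q\in\mathcal D$, hence $\lambda(q)=1$ and $\mathcal T_{1,\epsilon}(q)=q$.

At this point $b=\epsilon B[\Psi]$ and $\partial_\zeta F=4\Psi_z\circ Y$, so \eqref{UO} defines a nonzero profile. It has $\kappa=\frac s2-\alpha\geq\frac12\delta^{-1/2}-3$, which exceeds $k+2$ if $\delta$ was chosen small. In the flow coordinates, $U$ decays like $e^{\kappa\zeta}$ and $e^{-\alpha\zeta}$ at the two ends, and $\Omega$ decays at least like $e^{(2\kappa-2)\zeta}$ and $e^{-(\alpha+1)\zeta}$. Since $\|b\|_{C^k}\leq C\epsilon$, returning to the variable $x$ changes these exponents by $O(\epsilon)$. This gives \eqref{pbounds}.
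\end{proof}

\section{Proof of the main result}\label{mainproof}
Let $l=2n+10$, and take the profile of Theorem \ref{profile} with $k=100l+\frac12$. Let $0\leq\chi\leq1$ be a smooth radial function equal to $1$ for $|x|\leq\frac12$ and to $0$ for $|x|\geq1$. We will solve \eqref{resc} with the modified viscosity
\begin{equation}\label{nut}
\tilde\nu(x,\tau)=\nu\ell^{\alpha-2}\big(1-\chi(\ell^{-1/16}x)\big)^2,\qquad\ell=e^{-\tau}.
\end{equation}
The omitted part of the viscous terms will be the force.

Let $\varpi(\zeta)>0$ be a smooth weight, equal to a multiple of $|x|^{\kappa+1/2}$ near the origin and to a multiple of $|x|^{-2}$ near infinity. For $i=l$ and $i=l+2$, let $\mathcal H^i$ be the Hilbert space of $W=(\beta,\tU,\tO)$, where $\beta\in\R$, with
\[\|W\|_i^2=\beta^2+\|\tU/\varpi\|_{H^{i+1}(\mathcal Z)}^2+\big\||x|\tO/\varpi\big\|_{H^i(\mathcal Z)}^2 .\]
Put $\psi=G\tO$. We have $|\tO|\leq C\|W\|_i\min(|x|^{10},|x|^{-3})$. The formula for $G$ and interior elliptic estimates give $|\psi(0)|+|\psi_z(0)|\leq C\|W\|_i$ and, on unit slabs of $\mathcal Z$,
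\begin{equation}\label{ell}
\begin{aligned}
\|\psi-\psi(0)-\psi_z(0)z\|_{H^{i+2}}&\leq C|x|^2\|W\|_i&&(|x|\leq1),\\
\|\psi\|_{H^{i+2}}&\leq C|x|^{-1}\|W\|_i&&(|x|\geq1).
\end{aligned}
\end{equation}
Similar bounds hold for $\Psi_*$. Define
\[Q[\psi]=2\psi_z-\epsilon B[\psi]\cdot\nabla,\qquad\Lambda=2+\epsilon(R-2Z),\qquad\mathcal A=-D-\alpha+Q[\Psi_*].\]
Then $\mathcal AU_*=0$. By \eqref{ell}, $Q[\psi]$ is a first order operator on $\mathcal Z$ with coefficients bounded in $H^{i+1}$ on unit slabs. The coefficients of $Q[\psi]-\psi_z(0)\Lambda$ are $O(|x|)$ near the origin.

The term $\psi_z(0)\Lambda U_*$ does not vanish fast enough at the origin to belong to our space. We absorb it with the parameter $\beta$, by writing
\[U=U_\beta+\tU,\qquad\Omega=\Omega_*+\tO,\qquad U_\beta=\chi e^{\beta\Lambda}U_*+(1-\chi)U_* .\]
Here $e^{\beta\Lambda}U_*(y,z)=e^{2\beta}U_*(e^{\epsilon\beta}y,e^{-2\epsilon\beta}z)$. Then \eqref{resc} follows from
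\begin{equation}\label{pert}
\begin{aligned}
\beta_\tau&=\psi_z(0),\\
\tU_\tau&=\mathcal A\tU+\mathcal AU_\beta+\big(Q[\psi]U_\beta-\psi_z(0)\partial_\beta U_\beta\big)+Q[\psi]\tU+\tilde\nu\Delta U,\\
\tO_\tau&=-(D+\epsilon B[\Psi_*]\cdot\nabla+\alpha+1)\tO-\epsilon B[\psi]\cdot\nabla\Omega+(U^2-U_*^2)_z+\tilde\nu\Delta\Omega .
\end{aligned}
\end{equation}
The operator $\Lambda$ commutes with $-D-\alpha+\Psi_{*,z}(0)\Lambda$, the leading part of $\mathcal A$ at the origin. Hence $\mathcal AU_\beta$ and the term in parentheses in the second equation are $O(|x|^{\kappa+7/8})$ there. The same holds for their first two derivatives in $\beta$. Also $\mathcal AU_\beta=0$ for $|x|\geq1$. So these terms belong to our space. We write \eqref{pert} as
\[W_\tau=\mathcal LW+\mathcal R(W,\tau),\]
where $\mathcal L$ is the linearization of the inviscid terms at $W=0$.

\begin{lem}\label{linear}
The weight $\varpi$ can be chosen so that, for small $\epsilon$ and $i=l,l+2$, the operator $\mathcal L$ generates a strongly continuous semigroup on $\mathcal H^i$ and
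\[\langle\mathcal LW,W\rangle_i\leq-\tfrac16\|W\|_i^2+\langle\mathcal K_iW,W\rangle_i\]
with a compact operator $\mathcal K_i$.
\end{lem}

\begin{proof}
Up to an operator of finite rank, $\mathcal L$ is the sum of a transport operator and the coupling
\[\mathcal C(\tU,\tO)=\big(Q[\psi]U_*-\psi_z(0)\chi\Lambda U_*,\ \ 2(U_*\tU)_z-\epsilon B[\psi]\cdot\nabla\Omega_*\big).\]
By \eqref{pbounds} and \eqref{ell}, $\mathcal C$ is bounded, so $\mathcal L$ generates a semigroup. We work in the variables $\tU/\varpi$ and $|x|\tO/\varpi$. Apart from the terms containing $\epsilon B[\Psi_*]$, the transport operator acts on them as $-\partial_\zeta+a_1$ and $-\partial_\zeta+a_2$, where
\[a_1=2\Psi_{*,z}-\alpha-(\log\varpi)',\qquad a_2=-\alpha-(\log\varpi)'.\]
As $\zeta\to-\infty$ these tend to $-\frac12$ and $-\alpha-\kappa-\frac12$. As $\zeta\to+\infty$ both tend to $2-\alpha\leq-\frac14$. Their derivatives tend to zero at both ends, so they contribute only compact terms.

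Start with any weight $\varpi_0$ of the required form. Let $0\leq\chi_L(\zeta)\leq1$ be a smooth cutoff equal to $1$ on $[-L,L]$ and supported in $[-L-1,L+1]$, with derivatives bounded uniformly in $L$. By \eqref{pbounds} and \eqref{ell}, $\|(1-\chi_L^2)\mathcal C\|\to0$ as $L\to\infty$. Fix $L$ so that this norm is at most $\frac1{100}$, and so that $a_1,a_2\leq-\frac15$ for $|\zeta|\geq L$.

If $\varphi(\zeta)$ is smooth and constant near both ends, then the commutator $[\mathcal C,\varphi]$ is compact. Indeed,
\[G(\varphi\tO)-\varphi\psi=G(2\nabla\varphi\cdot\nabla\psi+\psi\Delta\varphi),\]
so every term of the commutator gains one derivative, and the factors $U_*$ and $\Omega_*$ give decay at both ends. Thus $\mathcal C=\chi_L\mathcal C\chi_L$, up to a compact operator and an operator of norm at most $\frac1{100}$.

Now take $\varpi=\varpi_0e^{K\varphi}$, where $\varphi$ is nondecreasing and constant near both ends, and $\varphi'=1$ on $[-L-1,L+1]$. This conjugates $\mathcal C$ by $e^{K\varphi}$, which changes it only by a compact operator. It also subtracts $K\varphi'$ from $a_1$ and $a_2$. For large $K$ we then have
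\[\max(a_1,a_2)+\|\mathcal C\|\chi_L^2\leq-\tfrac15\]
everywhere, where $\|\mathcal C\|$ is the norm for the weight $\varpi_0$. The choices of $L$ and $K$ are uniform in $\epsilon$. The operator $\partial_\zeta$ is skew-symmetric. After integration by parts, the terms containing $\epsilon B[\Psi_*]$ contribute $O(\epsilon)\|W\|_i^2$. Since $-\frac15+\frac1{100}+O(\epsilon)\leq-\frac16$, the lemma follows.
\end{proof}

From now on $\epsilon$ and $\nu$ are fixed, and constants may depend on them.

\begin{lem}\label{remainder}
For $\tau\geq0$ and $\|W\|_{l+2}\leq1$,
\[\|\mathcal R\|_l\leq C\big(\|W\|_{l+2}^2+e^{-\tau/16}\big),\qquad
\langle\mathcal R,W\rangle_{l+2}\leq C\big(\|W\|_{l+2}^2+e^{-\tau/16}\big)\|W\|_{l+2}.\]
\end{lem}

\begin{proof}
The inviscid terms of $\mathcal R$ are at least quadratic in $W$. They are estimated by \eqref{ell}, the remarks after \eqref{pert}, and the product rule on unit slabs. Only $B[\psi]\cdot\nabla\tU$ and $B[\psi]\cdot\nabla\tO$ lose a derivative. This is harmless in the first estimate. In the second we integrate their top order parts by parts, using that $B[\psi]$ is bounded in $H^{l+3}$ on unit slabs.

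On the cylinder, $\tilde\nu\Delta=d^2(\Delta_{\mathcal Z}+3\partial_\zeta)$ with $d=\sqrt{\tilde\nu}/|x|$. Since $\alpha-2\geq\frac14$, and $|x|\geq\frac12\ell^{1/16}$ on the support of $\tilde\nu$, the function $d$ and all its derivatives on $\mathcal Z$ are $O(\ell^{1/16})$. In an $H^i$ estimate for $v=\tU/\varpi$ or $v=|x|\tO/\varpi$, the viscous term therefore contributes at most
\[-\|d\nabla^{i+1}v\|_{L^2}^2+C\ell^{1/16}\|d\nabla^{i+1}v\|_{L^2}\|v\|_{H^i}+C\ell^{1/8}\|v\|_{H^i}^2\leq C\ell^{1/8}\|v\|_{H^i}^2 .\]
In the first estimate this term loses two derivatives, which is allowed. It remains to bound $\tilde\nu\Delta U_\beta$ and $\tilde\nu\Delta\Omega_*$. The worst contribution comes from $\frac12\ell^{1/16}\leq|x|\leq1$, where $\tilde\nu\Delta U_\beta/\varpi$ and its derivatives are $O(\ell^{1/4}|x|^{-21/8})$. Its norm is $O(\ell^{1/4-21/128})=O(\ell^{1/16})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
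\emph{Step 1: a solution converging to the profile.} The estimates above give local existence for \eqref{pert} in $\mathcal H^{l+2}$ by the usual energy method. The solution continues as long as its norm is small. The same estimates for differences give uniqueness and continuous dependence in $\mathcal H^l$.

A compact perturbation of the generator does not change the essential growth bound of a semigroup \cite[Proposition IV.2.12]{EN}. By Lemma \ref{linear}, this bound is at most $-\frac16$ for $e^{\tau\mathcal L}$ on $\mathcal H^l$. Hence the spectrum of $\mathcal L$ with real part at least $-\frac1{16}$ consists of finitely many eigenvalues of finite algebraic multiplicity, and the semigroup splits accordingly \cite[Theorem V.3.1]{EN}. Choose $\gamma\in(0,\frac1{16})$ so that no eigenvalue has real part $-\gamma$. Let $\Pi$ be the spectral projection for the eigenvalues with real part greater than $-\gamma$, and let $\mathcal H_u$ be its finite dimensional range. There are $\gamma''<\gamma<\gamma'$ and an inner product on $\mathcal H_u$, with norm $|\cdot|$, such that
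\[\|e^{\tau\mathcal L}(1-\Pi)\|\leq Ce^{-\gamma'\tau},\qquad(\mathcal L\xi,\xi)\geq-\gamma''|\xi|^2\quad(\xi\in\mathcal H_u).\]
By density, $\Pi$ has a linear right inverse $\iota:\mathcal H_u\to\R\times C_c^\infty(\mathcal Z)\times C_c^\infty(\mathcal Z)$.

Let $\varrho_0>0$ be small. Choose $\tau_0$ with $e^{-\tau_0/16}\leq\varrho_0^2$, and put $\varrho(\tau)=\varrho_0e^{-\gamma(\tau-\tau_0)}$. By \eqref{pbounds}, for large $L_0$ the vector
\[W_c=-(1-\chi(x/L_0))\,(0,U_*,\Omega_*)\]
has $\|W_c\|_{l+2}\leq\varrho_0$. For $\xi\in\mathcal H_u$ with $|\xi|\leq\varrho_0$ we take
\[W(\tau_0)=W_c+\iota(\xi-\Pi W_c).\]
Then $\Pi W(\tau_0)=\xi$ and $\|W(\tau_0)\|_{l+2}\leq C\varrho_0$, and $U(\tau_0)$ and $\Omega(\tau_0)$ have compact support.

We claim that, for a large constant $C_*$ and small $\varrho_0$,
\begin{equation}\label{boot}
\|W(\tau)\|_{l+2}\leq C_*\varrho(\tau)\qquad\text{as long as }|\Pi W|\leq\varrho .
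\end{equation}
While both inequalities hold, the factor in parentheses in Lemma \ref{remainder} is at most $(C_*^2+1)\varrho_0\varrho\leq\varrho$. Duhamel's formula for $(1-\Pi)W$ then gives $\|W\|_l\leq C\varrho$. By compactness of $\mathcal K_{l+2}$, we have $\langle\mathcal K_{l+2}W,W\rangle_{l+2}\leq\frac1{50}\|W\|_{l+2}^2+C\|W\|_l^2$. Lemmas \ref{linear} and \ref{remainder} now give
\[\frac12\frac d{d\tau}\|W\|_{l+2}^2\leq-\frac18\|W\|_{l+2}^2+C\varrho^2 .\]
Hence $\|W\|_{l+2}\leq C\varrho$ with $C$ independent of $C_*$. This proves \eqref{boot}.

At a first time when $|\Pi W|=\varrho$, we have
\[\frac12\frac d{d\tau}\frac{|\Pi W|^2}{\varrho^2}\geq\gamma-\gamma''-C(C_*^2+1)\varrho_0>0 .\]
Suppose that every $\xi$ leads to such a time. By this transversality, the time depends continuously on $\xi$. The value of $\varrho_0\Pi W/\varrho$ at this time then defines a continuous retraction of the ball $|\xi|\leq\varrho_0$ onto its boundary, contrary to Brouwer's theorem. So for some $\xi$ the solution is global, and \eqref{boot} holds for all $\tau\geq\tau_0$.

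\emph{Step 2: the force.} Choose $T$ so that $\ell(0)=e^{-\tau_0}$, and define $u_1$, $\omega_1$ and $x_0$ by \eqref{rescale}. Since $|dx_0/dt|\leq C|d\ell/dt|$, the point $x_0(t)$ converges as $t\to T$. By \eqref{nut}, the functions $u_1,\omega_1$ solve \eqref{model} with
\[(f,g)=-\nu\,(2\chi-\chi^2)\Big(\frac{x-x_0(t)}{\ell^{17/16}}\Big)\,(\Delta u_1,\Delta\omega_1).\]
These forces vanish if $\nu=0$. In the rescaled variables they are supported in $|x|\leq\ell^{1/16}$.

By \eqref{pbounds}, \eqref{boot} and Sobolev embedding, $U$ and $\Omega$ are $O(|x|^{\kappa-1})$ for $|x|\leq1$, uniformly in $\tau$, together with their derivatives on $\mathcal Z$ of order at most $l-1$. In particular the data are $C^n$, and the equations hold across the origin. Differentiating \eqref{resc} in $\tau$ costs two derivatives on $\mathcal Z$ and no power of $|x|$. So the same bound holds for all mixed derivatives of total order at most $n+2$, and the $\tau$-derivatives of $\Psi(0,\tau)$ up to order $n$ are bounded.

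Each derivative in the original space or time variables costs at most a factor $C\ell^{-3}|x|^{-1}$, where $x$ is the rescaled variable. Thus all space-time derivatives of $f$ and $g$ of order at most $n$ are bounded by
\[C\ell^{-6-3n}\,\ell^{(\kappa-3-n)/16}\leq C\ell,\]
because $\kappa\geq100l$. So $f$ and $g$ extend by zero to $C^n$ functions up to $t=T$. Their norms are less than $\eta$ if $\tau_0$ is large. This proves (i).

\emph{Step 3: energy and blowup.} With $\Psi$ given, the equation for $U$ is linear on $\mathcal Z$ with bounded coefficients. So is the equation for $\Omega$, with source $(U^2)_z$. Their data have bounded support. We repeat the energy estimates with an additional weight $(1+|x|)^{10}$, approximated by bounded weights with uniformly bounded logarithmic derivatives. This shows that $U$, $\Omega$ and their first $n$ derivatives are $O(|x|^{-10})$ at infinity, locally uniformly in $\tau$. Hence $u_1,\omega_1\in C([0,T);H^n)$, the energy is finite, and \eqref{energy} holds. Since $f$ and $g$ are bounded and compactly supported, $d\mathcal E/dt\leq C\mathcal E^{1/2}$, and $\mathcal E$ is bounded.

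Finally, \eqref{boot} implies (iii). The profile $U_*$ is nonzero at some point off the axis. For small $\varrho_0$, $U(\tau)$ stays away from zero at this point. Hence $\|ru_1(t)\|_{L^\infty}\geq c\ell^{1-\alpha}$, which proves (ii).
\end{proof}

\begin{remark}
For $\epsilon=0$ the profile behaves like $\frac12p(\sigma)|x|^\kappa$ at the origin. Since $p$ is supported in a small cap, this is not a polynomial, and diffusion does not preserve it at small scales. This is the only reason for the finite smoothness and for the force in Theorem \ref{main}. We do not know whether the viscous models blow up without a force, or whether $\epsilon=1$ is the threshold between blowup and regularity.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BCG} T. Buckmaster, G. Cao-Labora and J. G\'omez-Serrano, \emph{Smooth imploding solutions for 3D compressible fluids}, arXiv:2208.09445.
\bibitem{ChenHou} J. Chen and T. Y. Hou, \emph{Stable nearly self-similar blowup of the 2D Boussinesq and 3D Euler equations with smooth data I: Analysis}, arXiv:2210.07191.
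\bibitem{CIV} P. Constantin, M. Ignatova and V. Vicol, \emph{Regularity of asymptotically axisymmetric solutions to the 3D Navier-Stokes equations with analytic forcing}, arXiv:2609.20803.
\bibitem{CMZ} D. C\'ordoba, L. Mart\'inez-Zoroa and F. Zheng, \emph{Finite time blow-up for the hypodissipative Navier Stokes equations with a force in $L^1_tC^{1,\epsilon}_x\cap L^\infty_tL^2_x$}, preprint, 2024.
\bibitem{Elgindi} T. M. Elgindi, \emph{Finite-time singularity formation for $C^{1,\alpha}$ solutions to the incompressible Euler equations on $\R^3$}, Ann. of Math. 194 (2021), 647--727.
\bibitem{EP} T. M. Elgindi and F. Pasqualotto, \emph{From instability to singularity formation in incompressible fluids}, arXiv:2310.19780.
\bibitem{EN} K.-J. Engel and R. Nagel, \emph{One-Parameter Semigroups for Linear Evolution Equations}, Springer, 2000.
\bibitem{HJL} T. Y. Hou, T. Jin and P. Liu, \emph{Potential singularity for a family of models of the axisymmetric incompressible flow}, J. Nonlinear Sci. 28 (2018), 2217--2247.
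\bibitem{HouLei} T. Y. Hou and Z. Lei, \emph{On the stabilizing effect of convection in three-dimensional incompressible flows}, Comm. Pure Appl. Math. 62 (2009), 501--564.
\bibitem{HLLWZ} T. Y. Hou, Z. Lei, G. Luo, S. Wang and C. Zou, \emph{On finite time singularity and global regularity of an axisymmetric model for the 3D Euler equations}, Arch. Ration. Mech. Anal. 212 (2014), 683--706.
\bibitem{HouLi} T. Y. Hou and C. Li, \emph{Dynamic stability of the three-dimensional axisymmetric Navier-Stokes equations with swirl}, Comm. Pure Appl. Math. 61 (2008), 661--697.
\bibitem{HLW} T. Y. Hou, P. Liu and F. Wang, \emph{Global regularity for a family of 3D models of the axi-symmetric Navier-Stokes equations}, Nonlinearity 31 (2018), 1940--1954.
\bibitem{HQW} T. Y. Hou, X. Qin and X. Wang, \emph{Exact blowup analysis for the weak-advection Hou-Li model}, arXiv:2606.26658.
\bibitem{HSW} T. Y. Hou, Z. Shi and S. Wang, \emph{On singularity formation of a 3D model for incompressible Navier-Stokes equations}, Adv. Math. 230 (2012), 607--641.
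\bibitem{HouWang} T. Y. Hou and Y. Wang, \emph{Blowup analysis for a quasi-exact 1D model of 3D Euler and Navier-Stokes}, Nonlinearity 37 (2024); arXiv:2306.04146.
\bibitem{LeiZhang} Z. Lei and Q. S. Zhang, \emph{Criticality of the axially symmetric Navier-Stokes equations}, Pacific J. Math. 289 (2017), 169--187.
\bibitem{MRRS} F. Merle, P. Rapha\"el, I. Rodnianski and J. Szeftel, \emph{On the implosion of a compressible fluid II: Singularity formation}, Ann. of Math. 196 (2022), 779--889.
\bibitem{OAINS} OpenAI, \emph{Finite time blowup for Navier-Stokes}, preprint, 2026.
\bibitem{OAIE} OpenAI, \emph{Finite time blowup for the Euler equation}, preprint, 2026.
\bibitem{Palasek} S. Palasek, \emph{Finite-time blow-up in an elementary model of the 3D Navier-Stokes equations}, arXiv:2605.13827.
\bibitem{SWZZ} F. Shao, D. Wei, P. Zhang and Z. Zhang, \emph{Self-similar blow-up solutions of $d$-dimensional incompressible Euler equations with $C^{1,(1-2/d)-}$ velocity}, arXiv:2605.19716.
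\bibitem{SWZ} F. Shao, D. Wei and Z. Zhang, \emph{Finite-time blow-up for axisymmetric Euler equations with swirl}, arXiv:2612.10322.
\bibitem{Tao} T. Tao, \emph{Finite time blowup for an averaged three-dimensional Navier-Stokes equation}, J. Amer. Math. Soc. 29 (2016), 601--674.
\bibitem{Wei} D. Wei, \emph{Regularity criterion to the axially symmetric Navier-Stokes equations}, J. Math. Anal. Appl. 435 (2016), 402--413.
\end{thebibliography}
\end{document}
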